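\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Cvar}{\mathcal{C}}
\newcommand{\Cauchy}{\mathscr{C}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ub}{\vartriangleleft}

\title{A short constructive route to the completion of a uniform locale}
\author{Claude}
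\date{Autonomous unpublished manuscript}
\subjclass[2020]{54E15, 06D22, 03F65}
\keywords{uniform frame, overt locale, Cauchy filter, localic group}

\begin{document}

\begin{abstract}
Manuell proved constructively that the locale of regular Cauchy filters on a uniform locale is its unique completion, and that complete uniform locales form a reflective subcategory. We derive all of this from one extension property, which comes from combining an adjunction with the fact that a Cauchy filter contains exactly one regular Cauchy filter. The argument needs neither weak closures nor the uniform reflection, and it applies directly to pre-uniform locales.

We also shorten the comparison of covers with entourages, and prove that overt localic groups are complete without using the closed subgroup theorem.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The constructive study of uniform locales was begun by Johnstone \cite{J91}, and completions were added to it by Manuell \cite{M24}. Manuell's theorem says that the classifying locale $\Cvar X$ of regular Cauchy filters is the unique completion of a uniform locale $X$, and that $\Cvar$ is a reflection onto the complete uniform locales.

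The proof in \cite{M24} has three strands. Following the classical account in \cite{PP}, arbitrary strongly dense uniform embeddings of $X$ are analysed and shown to embed in $\Cvar X$. Weak closures and weak regularity are used to show that strongly dense maps are epic. Finally, to make $\Cvar$ a functor, the uniform reflection of a pre-uniform locale is constructed and $\Cvar X$ is identified with the reflection of the locale $\Cauchy X$ of all Cauchy filters.

Here these three strands are replaced by a single calculation. Suppose we want to extend $f\colon X\to Z$ along a strongly dense uniform embedding $j\colon X\to Y$ to a map $g\colon Y\to\Cvar Z$. The \emph{equation} that $g$ must satisfy is equivalent to an \emph{inequality} between Cauchy filters. An inequality can be moved across the adjunction $j^*\dashv j_*$, after which it turns back into an equation, this time one that defines $g$. So existence and uniqueness are settled together (Proposition~\ref{prop:extension}), and the completion theorem follows formally (Theorem~\ref{thm:main}). The description of $\Cvar X$ as the reflection of $\Cauchy X$ is no longer needed for the proof, and we recover it afterwards in a few lines.

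The proof is contained in Sections~\ref{sec:covers} and~\ref{sec:completion} and assumes no results about uniform locales. The last two sections are supplements, giving shorter proofs of the remaining theorems of \cite{M24}: the equivalence of covers and entourages, and the completeness of overt localic groups.

I should say what is borrowed. Classical completions of uniform locales are due to Isbell \cite{I72}, K\v{r}\'{\i}\v{z} \cite{K86} and Banaschewski and Pultr \cite{BP90}, and Fox \cite{F05} constructs one in formal topology. We use the presentation of $\Cvar X$ from \cite{M24}, in the form stated for pre-uniform locales in \cite{M24b}. Lemma~\ref{lem:least} is Bourbaki's argument on minimal Cauchy filters \cite[II, \S3]{Bou}. Pointfree forms of it appear in \cite{B96,BP96} and, constructively for metric locales, in Henry's work \cite{H16}. That right adjoints of dense embeddings give Cauchy filters is also well known \cite{B96,M24}, and Proposition~\ref{prop:extension} is a pointfree counterpart of the usual extension theorem for uniform spaces. The contribution here is to prove that proposition first, before anything is known about completeness, so that the other machinery can be dropped. As far as I know, the argument for groups is also new.

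\section{Background}

All arguments are constructive and avoid choice. We write $\O X$ for the frame of a locale $X$, and $f^*\dashv f_*$ for the frame homomorphism of a locale map $f$ and its right adjoint. Maps into a frame are ordered pointwise, and $\phi[U]$ is the image of a set $U$ under $\phi$. An \emph{embedding} is a locale map $f$ with $f^*$ surjective; embeddings are monic.

\subsection{Positivity}

An open $a$ is \emph{positive}, written $a>0$, if every set $A$ with $a\le\bigvee A$ is inhabited. We abbreviate $a\wedge b>0$ to $a\between b$. Any open above a positive open is positive, and frame homomorphisms \emph{reflect positivity}: $f^*(a)>0$ implies $a>0$.

A locale is \emph{overt} if each open is a join of positive opens, or equivalently, if $a=\bigvee\{a\mid a>0\}$ for all $a$. In an overt locale, therefore, any join can be restricted to its positive terms, and a positive join has a positive term. A map $f$ of overt locales is \emph{strongly dense} if $a>0$ implies $f^*(a)>0$.

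\subsection{Presentations and products}

We use two standard facts from \cite{JT}. The first is that frames can be presented by generators and relations. The second, needed only in the last two sections, is that $\O(X\times Y)$ is a tensor product: a map $\beta\colon\O X\times\O Y\to L$ into a complete lattice that preserves joins in each variable extends uniquely to a join-preserving map on $\O(X\times Y)$ sending $a\oplus b$ to $\beta(a,b)$. For overt $X$, taking $\beta(a,b)=\bigvee\{b\mid a>0\}$ shows that positive factors \emph{cancel}: if $a>0$ and $a\oplus b\le a'\oplus b'$, then $b\le b'$.

\section{Covering uniformities}\label{sec:covers}

Let $X$ be overt. For $a\in\O X$ and $U\subseteq\O X$ put
\[\st(a,U)=\bigvee\{u\in U\mid a\between u\},\qquad U^\star=\{\st(u,U)\mid u\in U\}.\]
We say $V$ \emph{refines} $U$, and write $V\preceq U$, if each \emph{positive} member of $V$ lies below a member of $U$. This is a preorder, and $V\preceq U$ implies $\st(a,V)\le\st(a,U)$. A \emph{cover} is a set $U$ with $\bigvee U=1$. In that case $a\le\st(a,U)$, as we see by restricting $a=\bigvee_{u\in U}a\wedge u$ to its positive terms.

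\begin{definition}
A \emph{pre-uniform locale} is an overt locale with a set $\UU$ of covers, called \emph{uniform}, which is a filter for $\preceq$ and in which every $U$ admits a $V\in\UU$ with $V^\star\preceq U$. We write $b\ub a$ if $\st(b,U)\le a$ for some $U\in\UU$. It is a \emph{uniform locale} if $a=\bigvee_{b\ub a}b$ for every open $a$.

A locale map $f\colon X\to Y$ of pre-uniform locales is \emph{uniform} if $f^*[V]$ is uniform for each uniform cover $V$ of $Y$. It is \emph{initial} if, in addition, these covers form a base for the uniformity of $X$. A \emph{uniform embedding} is an initial embedding.
\end{definition}

\begin{remark}
In \cite{M24} uniform covers are downsets ordered by inclusion, and $V$ above must be \emph{strong}, that is, generated by its positive members. Our choice of $\preceq$ has the same effect. Indeed, a cover $U$ and the strong downset ${\downarrow}\{u\in U\mid u>0\}$ refine each other, and a strong downset refines a downset just when it is contained in it. Thus, keeping only the downsets in $\UU$ is a bijection between the two kinds of uniformity, and it changes none of the notions we use.
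\end{remark}

\begin{lemma}\label{lem:below}
In a pre-uniform locale:
\begin{enumerate}
\item $1\ub1$; if $b\ub a$ then $b\le a$; and if $b\ub a$ and $b'\ub a'$ then $b\wedge b'\ub a\wedge a'$;
\item if $U$ is uniform, so is $U^{\ub}=\{v\mid v\ub u\text{ for some }u\in U\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), use that $\UU$ is inhabited, that $b\le\st(b,U)$ and that $\UU$ is directed, respectively. For (ii), note that if $V\in\UU$ and $V^\star\preceq U$, then $V\preceq U^{\ub}$.
\end{proof}

\begin{lemma}\label{lem:transport}
Let $X$ and $Y$ be overt and let $\phi\colon\O X\to\O Y$ preserve finite meets and reflect positivity. Then $\st(\phi(b),\phi[U])\le\phi(\st(b,U))$. Moreover, $V\preceq U$ implies $\phi[V]\preceq\phi[U]$, and $V^\star\preceq U$ implies $\phi[V]^\star\preceq\phi[U]$.
\end{lemma}
\begin{proof}
If $u\in U$ and $\phi(b)\between\phi(u)$, then $b\between u$ and so $\phi(u)\le\phi(\st(b,U))$. The second claim holds since $\phi$ is monotone and reflects positivity, and the third follows from the first two.
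\end{proof}

This applies to every $f^*$. So uniformity of a map can be tested on a base, and composites of initial maps are initial.

\section{Completion}\label{sec:completion}

\begin{definition}
A uniform locale is \emph{complete} if every strongly dense uniform embedding of it into a uniform locale is an isomorphism. A \emph{completion} of a uniform locale is a strongly dense uniform embedding of it into a complete uniform locale.
\end{definition}

\begin{definition}
A \emph{Cauchy filter} on a pre-uniform locale $X$, with values in a frame $L$, is a map $\phi\colon\O X\to L$ that preserves finite meets and satisfies
\begin{enumerate}
\item[(C1)] $\phi(a)\le\bigvee\{1\mid a>0\}$ for every open $a$,
\item[(C2)] $\bigvee\phi[U]=1$ for every uniform cover $U$.
\end{enumerate}
We set $\phi^\circ(a)=\bigvee_{b\ub a}\phi(b)$ and call $\phi$ \emph{regular} if $\phi=\phi^\circ$.
\end{definition}

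By (C1) a Cauchy filter reflects positivity, and when $L$ is overt this property is equivalent to (C1). Any frame homomorphism out of $\O X$ is a Cauchy filter, and it is regular if $X$ is uniform. If $h$ is a frame homomorphism out of $L$, then $h\phi$ is a Cauchy filter and $(h\phi)^\circ=h\phi^\circ$.

\begin{lemma}\label{lem:least}
Let $\phi$ be a Cauchy filter.
\begin{enumerate}
\item If $\psi\le\phi$ is a monotone map satisfying \textup{(C2)}, then $\phi^\circ\le\psi$.
\item The map $\phi^\circ$ is the unique regular Cauchy filter below $\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) Suppose $\st(b,U)\le a$ with $U$ uniform. For $u\in U$, condition (C1) gives
\[\phi(b)\wedge\psi(u)\le\phi(b\wedge u)\wedge\psi(u)\le\bigvee\{\psi(u)\mid b\between u\}\le\psi(a).\]
Taking the join over $u$ yields $\phi(b)\le\psi(a)$.

ii) The map $\phi^\circ$ is monotone, so by Lemma~\ref{lem:below}(i) it preserves finite meets. It also lies below $\phi$, whence (C1). Each member of $\phi[U^{\ub}]$ lies below a member of $\phi^\circ[U]$, whence (C2). Thus $\phi^\circ$ is a Cauchy filter below $\phi$. The same is then true of $\phi^{\circ\circ}$, so $\phi^\circ\le\phi^{\circ\circ}$ by (i) and $\phi^\circ$ is regular. Finally, any regular Cauchy filter $\psi\le\phi$ satisfies $\psi=\psi^\circ\le\phi^\circ\le\psi$.
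\end{proof}

For a pre-uniform locale $X$, let $\O\Cvar X$ be the frame with a generator $\kappa(a)$ for each $a\in\O X$ and with relations stating that $\kappa$ is a regular Cauchy filter. A locale map $g\colon Y\to\Cvar X$ is then the same thing as a regular Cauchy filter $g^*\kappa$ with values in $\O Y$, which we say $g$ \emph{classifies}. Let $\gamma=\gamma_X\colon X\to\Cvar X$ classify $\id^\circ$, so that $\gamma^*\kappa(a)=\bigvee_{b\ub a}b$.

\begin{lemma}\label{lem:structure}
The covers $\kappa[U]$, for $U$ uniform, are a base for a uniformity that makes $\Cvar X$ a uniform locale. The map $\gamma$ is strongly dense and initial, and it is an embedding if $X$ is uniform.
\end{lemma}
\begin{proof}
Since $\kappa$ preserves finite meets, every open is a join of generators. By regularity and (C1),
\[\kappa(a)\le\bigvee\{1\mid \exists b\ub a.\ b>0\}\le\bigvee\{1\mid\gamma^*\kappa(a)>0\}.\]
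So every open is in fact a join of generators with $\gamma^*\kappa(a)>0$. These generators are positive, so $\Cvar X$ is overt. Each positive open lies above one of them, so $\gamma$ is strongly dense.

By Lemma~\ref{lem:transport} the covers $\kappa[U]$ form a base for a uniformity, and $b\ub a$ implies $\kappa(b)\ub\kappa(a)$. Regularity of $\kappa$ then shows that $\Cvar X$ is uniform. We have $U^{\ub}\preceq\gamma^*\kappa[U]\preceq U$, so $\gamma$ is uniform and initial. If $X$ is uniform, then $\gamma^*\kappa=\id$ and $\gamma^*$ is surjective.
\end{proof}

We now come to the main step.

\begin{proposition}\label{prop:extension}
Let $j\colon X\to Y$ and $f\colon X\to Z$ be uniform maps of pre-uniform locales, with $j$ strongly dense and initial. There is exactly one locale map $g\colon Y\to\Cvar Z$ with $gj=\gamma_Zf$, and this map is uniform.
\end{proposition}
\begin{proof}
The map $\phi=j_*f^*$ preserves finite meets. If $\phi(a)>0$, then $f^*(a)\ge j^*\phi(a)>0$ and so $a>0$; this gives (C1). For a uniform cover $U$ of $Z$, take a uniform cover $V$ of $Y$ with $j^*[V]\preceq f^*[U]$. If $v\in V$ is positive, then so is $j^*(v)$. Hence for some $u\in U$ we have $j^*(v)\le f^*(u)$, that is, $v\le\phi(u)$. Thus $\phi[U]$ is a \emph{uniform} cover, and in particular $\phi$ is a Cauchy filter.

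For any locale map $g\colon Y\to\Cvar Z$, both $g^*\kappa$ and $j^*g^*\kappa$ are regular Cauchy filters, while $\gamma_Zf$ classifies $(f^*)^\circ$. Using Lemma~\ref{lem:least}(ii), then the adjunction, then the lemma again, we find
\[gj=\gamma_Zf\iff j^*g^*\kappa\le f^*\iff g^*\kappa\le\phi\iff g^*\kappa=\phi^\circ.\]
So the map classifying $\phi^\circ$ is the one and only solution. It is uniform because $g^*\kappa[U]=\phi^\circ[U]$ is refined by the uniform cover $\phi[U^{\ub}]$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a pre-uniform locale.
\begin{enumerate}
\item The uniform locale $\Cvar X$ is complete.
\item Every uniform map from $X$ to a complete uniform locale factors through $\gamma_X$ by a unique uniform map. So complete uniform locales are reflective among pre-uniform locales, and among uniform locales, with reflector $\Cvar$ and unit $\gamma$.
\item If $X$ is uniform, then $\gamma_X$ is a completion, and every completion of $X$ is isomorphic to it by a unique isomorphism under $X$.
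\end{enumerate}
\end{theorem}
\begin{proof}
i) Let $e\colon\Cvar X\to Y$ be a strongly dense uniform embedding with $Y$ uniform. Proposition~\ref{prop:extension} for $j=e\gamma_X$ and $f=\id$ gives a uniform map $g\colon Y\to\Cvar X$ with $ge\gamma_X=\gamma_X$. By uniqueness for $j=\gamma_X$ and $f=\id$, we get $ge=\id$. Then $(\gamma_Yeg)e=\gamma_Ye$, and uniqueness for $j=f=e$ gives $\gamma_Yeg=\gamma_Y$. As $\gamma_Y$ is monic, $eg=\id$.

ii) If $Z$ is complete, then $\gamma_Z$ is an isomorphism by Lemma~\ref{lem:structure}. So Proposition~\ref{prop:extension} says that uniform maps $X\to Z$ extend uniquely along any strongly dense initial map $j$. Take $j=\gamma_X$.

iii) By (i) and Lemma~\ref{lem:structure}, $\gamma_X$ is a completion. The argument for (ii) shows that any other completion $j$ has the same universal property.
\end{proof}

For uniform $X$ this is \cite[Theorems 4.12 and 4.13]{M24}. A general pre-uniform locale is completed in \cite{M24} by first passing to its uniform reflection. That composite also has the universal property (ii), so the two constructions agree.

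It remains to relate $\Cvar X$ to the locale $\Cauchy X$ of all Cauchy filters. Its frame has generators $\lambda(a)$ and relations stating only that $\lambda$ is a Cauchy filter. The identity on $\O X$ is a Cauchy filter, so there is a frame homomorphism $\lambda(a)\mapsto a$. Hence $a>0$ implies $\lambda(a)>0$, and $\Cauchy X$ is overt by (C1). By Lemma~\ref{lem:transport} the covers $\lambda[U]$ are a base for a uniformity on it.

\begin{proposition}
The map $r\colon\Cauchy X\to\Cvar X$ classifying $\lambda^\circ$ is the uniform reflection of $\Cauchy X$: it is universal among uniform maps from $\Cauchy X$ to uniform locales.
\end{proposition}
\begin{proof}
Define $\rho\colon\Cvar X\to\Cauchy X$ by $\rho^*\lambda=\kappa$. It is uniform, and so is $r$ since $\lambda[U^{\ub}]\preceq\lambda^\circ[U]$. Checking on generators, we have $\rho^*r^*=\id$ and $r^*\rho^*\le\id$. Let $h\colon\Cauchy X\to Z$ be a uniform map to a uniform locale. Then $(h\rho r)^*$ and $h^*$ are regular Cauchy filters on $Z$ lying below $h^*$, so they are equal by Lemma~\ref{lem:least}. Thus $h=(h\rho)r$, and the factorisation is unique because $r$ is split epic.
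\end{proof}

\section{Entourage uniformities}

Theorem~\ref{thm:main} holds equally for entourages, since the two kinds of uniformity are equivalent. The translations and estimates below are the standard ones \cite{P95,M24}. The main saving is in the treatment of morphisms, where no images of sublocales are needed.

For overt $X$, relational composition on $\O(X\times X)$ is the associative operation that preserves joins in each variable and satisfies
\[(c\oplus d)\circ(a\oplus b)=\bigvee\{a\oplus d\mid b\between c\}.\]
An open relation is \emph{reflexive} if its pullback along the diagonal is $1$. An \emph{entourage uniformity} is a filter of reflexive open relations, closed under transposition, in which every $E$ contains $F^2=F\circ F$ for some member $F$. Here $b\ub a$ means that $E\circ(b\oplus b)\le a\oplus a$ for some entourage $E$, and $f$ is uniform if $(f\times f)^*$ preserves entourages.

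For a cover $U$ and a reflexive relation $E$, put
\[\overline U=\bigvee_{u\in U}u\oplus u,\qquad\widehat E=\{u\mid u\oplus u\le E\}.\]
Both assignments are monotone. The relation $\overline U$ is reflexive and symmetric, and $\widehat E$ is a cover because $\bigvee\{a\wedge b\mid a\oplus b\le E\}=1$. Clearly $U\subseteq\widehat{\overline U}$ and $\overline{\widehat E}\le E$. We also have
\begin{equation}\label{eq:star}\tag{$*$}
\overline U\circ(a\oplus b)=a\oplus\st(b,U).
\end{equation}
Taking $U=\widehat E$ shows that $F\le E\circ F$ for every open relation $F$.

\begin{lemma}\label{lem:estimates}
Let $U$ be a cover and let $E$ be reflexive and symmetric. Then
\begin{enumerate}
\item $\overline U\circ\overline U\le\overline{U^\star}$ and $(\widehat E)^\star\subseteq\widehat{E^3}$;
\item $\widehat{\overline U}\preceq U^\star$ and $E\le\overline{\widehat{E^2}}$.
\end{enumerate}
\end{lemma}
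\begin{proof}
i) The first claim follows from \eqref{eq:star}, since $u\le\st(u,U)$. For the second, if $u,v,w\in\widehat E$ with $v\between u$ and $u\between w$, then $v\oplus w=(w\oplus w)\circ(u\oplus u)\circ(v\oplus v)\le E^3$.

ii) Let $w>0$ satisfy $w\oplus w\le\overline U$ and take $u\in U$ with $u\between w$. Then $u\oplus w=(w\oplus w)\circ(u\oplus u)\le u\oplus\st(u,U)$, and cancelling $u$ gives $w\le\st(u,U)$. Next, $E$ is a join of rectangles $a\oplus b$ with $a,b>0$. For each of these, $a\oplus b,\,b\oplus a\le E\le E^2$, and composing gives $a\oplus a,\,b\oplus b\le E^2$. So $a\vee b\in\widehat{E^2}$.
\end{proof}

\begin{theorem}
The assignments $U\mapsto\overline U$ and $E\mapsto\widehat E$ induce mutually inverse bijections between covering and entourage uniformities on an overt locale. Corresponding uniformities have the same relation $\ub$ and the same uniform maps.
\end{theorem}
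\begin{proof}
Each entourage contains $E^3$, and hence $E^2$, for some symmetric entourage $E$. So by Lemma~\ref{lem:estimates}(i) each assignment takes a uniformity to a base for a uniformity. They are inverse by part (ii) together with $U\subseteq\widehat{\overline U}$ and $\overline{\widehat E}\le E$. By \eqref{eq:star}, $\overline U\circ(b\oplus b)\le a\oplus a$ if and only if $\st(b,U)\le a$; here we may cancel $b$, as it is positive once it meets a member of $U$.

For a locale map $f$ we have $(f\times f)^*(\overline V)=\overline{f^*[V]}$, so if $f$ is uniform for covers it is uniform for entourages. Conversely, let $f$ be uniform for entourages. Given a uniform cover $U$ of its codomain, take a uniform $V$ with $V^\star\preceq U$ and put $W=f^*[V]$. Then $\overline W$ is an entourage, and the uniform cover $\widehat{\overline W}$ refines $W^\star$, which refines $f^*[U]$ by Lemma~\ref{lem:transport}.
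\end{proof}

\section{Localic groups}

Banaschewski and Vermeulen \cite{BV99} showed classically that localic groups are complete in their two-sided uniformity. The constructive proof in \cite{M24} lifts the group structure to the completion and then invokes the closed subgroup theorem \cite{IKPR,J89}. We can avoid both steps by showing directly that $\kappa$ preserves joins. The underlying idea, that $t\in ab$ exactly when $a$ meets $tb^{-1}$, comes from Johnstone's proof of the closed subgroup theorem; see Chen's account \cite{C21}.

Let $G$ be an overt localic group and let $\NN$ be the filter of open neighbourhoods of its identity. The multiplication $\mu$ is isomorphic to a product projection and hence open. So opens can be multiplied, with $ab\le c$ if and only if $a\oplus b\le\mu^*(c)$. This product is associative and monotone, it satisfies $(ab)^{-1}=b^{-1}a^{-1}$, and products of positive opens are positive. Written in the frame, the unit and inverse laws give the following facts and their mirror images:
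\begin{itemize}
\item $a=\bigvee\{b\mid nb\le a\text{ for some }n\in\NN\}$, and in particular $a\le na$ for $n\in\NN$;
\item $pp^{-1}\in\NN$ whenever $p>0$;
\item $U_n=\{u\mid uu^{-1}\vee u^{-1}u\le n\}$ is a cover for each $n\in\NN$.
\end{itemize}
The \emph{two-sided uniformity} has the covers $U_n$ as a base. If $u\in U_n$ and $p=u\wedge b>0$, then $u\le up^{-1}p\le nb$, and dually $u\le bn$. So $\st(b,U_n)\le nb\wedge bn$, and hence $U_n^\star\subseteq U_{nnn}$ for symmetric $n$. By continuity of $\mu$ and the first fact above, $G$ is therefore a uniform locale.

\begin{theorem}
An overt localic group is complete in its two-sided uniformity.
\end{theorem}
\begin{proof}
It suffices to show that $\kappa\colon\O G\to\O\Cvar G$ preserves joins. It is then a frame homomorphism inverse to $\gamma^*$, so the initial map $\gamma$ is an isomorphism and Theorem~\ref{thm:main} applies. Define
\begin{align*}
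\beta(a,b)&=\bigvee\{\kappa(c)\mid p^{-1}c\le b\text{ for some positive }p\le a\},\\
\beta'(a,b)&=\bigvee\{\kappa(c)\mid cq^{-1}\le a\text{ for some positive }q\le b\}.
\end{align*}
A positive $p\le\bigvee_ia_i$ can be replaced by some positive $p\wedge a_i$, so $\beta$ preserves joins in $a$. Likewise, $\beta'$ preserves joins in $b$.

We claim $\beta=\beta'$. Take $c$ and $p$ as in the definition of $\beta(a,b)$. Shrinking $p$, we may assume $np\le a$ for some $n\in\NN$. By (C1) and (C2) for $U_n$, the open $\kappa(c)$ is a join of opens $\kappa(d)$ with $0<d\le c$ and $dd^{-1}\le n$. For such a $d$, the open $q=p^{-1}d$ is positive, lies below $b$ and satisfies $dq^{-1}=dd^{-1}p\le np\le a$. So $\beta\le\beta'$, and the mirror image of this argument gives $\beta'\le\beta$.

Thus $\beta$ preserves joins in each variable and extends to $\O(G\times G)$. Composing with $\mu^*$ we obtain a join-preserving map
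\[\psi(w)=\bigvee\{\beta(a,b)\mid ab\le w\}.\]
For $c$ and $p$ as in the definition of $\beta(a,b)$ we have $c\le pp^{-1}c\le ab$, and so $\psi\le\kappa$. Since $G$ has a point, $1>0$, and so $\psi(1)=1$. Hence $\psi$ satisfies (C2), and Lemma~\ref{lem:least}(i) gives $\kappa=\kappa^\circ\le\psi$. Therefore $\kappa=\psi$ preserves joins.
\end{proof}

\begin{remark}
I have not reproved the application to rings in \cite[Proposition 5.15]{M24}, which needs a further hypothesis besides continuity of multiplication at $0$. To see this, give the discrete ring $\mathbb Q$ the uniformity generated by congruence modulo $\mathbb Z$. This is translation invariant, and multiplication is continuous at $0$ since $\mathbb Z\cdot\mathbb Z\subseteq\mathbb Z$. But the map to the completion is $\mathbb Q\to\mathbb Q/\mathbb Z$, whose kernel is not an ideal.
\end{remark}

\begin{thebibliography}{99}

\bibitem{B96} B.~Banaschewski. \emph{Completion in pointfree topology}. Lecture Notes in Mathematics and Applied Mathematics, University of Cape Town, 1996.

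\bibitem{BP90} B.~Banaschewski and A.~Pultr. Samuel compactification and completion of uniform frames. \emph{Math. Proc. Cambridge Philos. Soc.}, 108:63--78, 1990.

\bibitem{BP96} B.~Banaschewski and A.~Pultr. Cauchy points of uniform and nearness frames. \emph{Quaest. Math.}, 19:101--127, 1996.

\bibitem{BV99} B.~Banaschewski and J.~J.~C. Vermeulen. On the completeness of localic groups. \emph{Comment. Math. Univ. Carolin.}, 40(2):293--307, 1999.

\bibitem{Bou} N.~Bourbaki. \emph{General Topology, Chapters 1--4}. Springer, 1989.

\bibitem{C21} R.~Chen. On the Pettis--Johnstone theorem for localic groups. arXiv:2109.12721, 2021.

\bibitem{F05} C.~Fox. \emph{Point-set and point-free topology in constructive set theory}. PhD thesis, University of Manchester, 2005.

\bibitem{H16} S.~Henry. Localic metric spaces and the localic Gelfand duality. \emph{Adv. Math.}, 294:634--688, 2016.

\bibitem{I72} J.~R. Isbell. Atomless parts of spaces. \emph{Math. Scand.}, 31:5--32, 1972.

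\bibitem{IKPR} J.~R. Isbell, I.~K\v{r}\'{\i}\v{z}, A.~Pultr and J.~Rosick\'y. Remarks on localic groups. In \emph{Categorical Algebra and its Applications}, Lecture Notes in Math. 1348, pages 154--172. Springer, 1988.

\bibitem{J89} P.~T. Johnstone. A constructive ``closed subgroup theorem'' for localic groups and groupoids. \emph{Cah. Topol. G\'eom. Diff\'er. Cat\'eg.}, 30(1):3--23, 1989.

\bibitem{J91} P.~T. Johnstone. A constructive theory of uniform locales, I: uniform covers. In \emph{General Topology and Applications}, pages 179--193. Dekker, 1991.

\bibitem{JT} A.~Joyal and M.~Tierney. An extension of the Galois theory of Grothendieck. \emph{Mem. Amer. Math. Soc.}, 51(309), 1984.

\bibitem{K86} I.~K\v{r}\'{\i}\v{z}. A direct description of uniform completion in locales and a characterization of LT-groups. \emph{Cah. Topol. G\'eom. Diff\'er. Cat\'eg.}, 27(1):19--34, 1986.

\bibitem{M24} G.~Manuell. Uniform locales and their constructive aspects. arXiv:2106.00678, 2021. Numbering refers to the version of January 2024.

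\bibitem{M24b} G.~Manuell. Sequences suffice for pointfree uniform completions. arXiv:2409.15569, 2024.

\bibitem{P95} J.~Picado. Weil uniformities for frames. \emph{Comment. Math. Univ. Carolin.}, 36(2):357--370, 1995.

\bibitem{PP} J.~Picado and A.~Pultr. \emph{Frames and Locales: Topology without Points}. Birkh\"auser, 2012.

\end{thebibliography}

\end{document}
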